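\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\step}[1]{\par\smallskip\noindent{\bf Step #1.}}

\begin{document}

\title[Short proofs for a free interface problem]{Short proofs of two theorems on critical and minimal sets of a free interface problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of two theorems of Fusco and Julin on a two-phase Dirichlet energy with perimeter penalization. Partial regularity of minimizers, with the dimension bound for the singular set, is reduced to the classical theory of the perimeter by one induction, in which the excess only has to stay small. The restrictions on Taylor cones follow, with explicit constants, from an eigenvalue inequality on the sphere.
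\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the energy
\begin{equation}\label{energy}
\F(E,v)=\gamma P(E,\Omega)+\int_\Omega\sigma_E|Dv|^2\,dx
\end{equation}
of a set of finite perimeter $E\subset\Omega$ and a function $v\in W^{1,2}(\Omega)$. Here $\Omega\subset\R^n$ is open, $n\ge2$, $\gamma>0$, and $\sigma_E$ equals $\beta$ in $E$ and $\alpha$ elsewhere, with $0<\alpha<\beta$. We write $\kappa=\beta/\alpha$.

When $E$ and the boundary values are fixed, the optimal function $u$, called the elastic minimum, satisfies
\begin{equation}\label{linear}
\int_\Omega\sigma_E\,Du\cdot D\varphi\,dx=0\qquad\text{for all }\varphi\in W^{1,2}_0(\Omega).
\end{equation}
Let $u_\beta$ and $u_\alpha$ be its restrictions to $E$ and to the complement. As in Fusco and Julin \cite{FJ}, we call $(E,u)$ critical if in addition, for some constant $\lambda$,
\begin{equation}\label{critical}
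\gamma H_{\partial E}+\beta|Du_\beta|^2-\alpha|Du_\alpha|^2=\lambda
\end{equation}
on the smooth part of $\partial E$, where $H_{\partial E}$ is the mean curvature.

Systems of this kind describe a dielectric drop in an electric field. Such drops can develop conical tips, named after Taylor \cite{T}. Separation of variables \cite{LHL,RC} predicts that this requires a large ratio $\kappa$ and a restricted range of angles. Our first statement is a quantitative form of \cite[Theorem 1.1]{FJ}, where the prediction was made rigorous. For $0<\theta<\pi/2$ put $E_\theta=\{x\in\R^n:x_n>|x|\cos\theta\}$.

\begin{theorem}\label{cones}
Let $n\ge3$. Suppose that, near the origin, $u$ solves \eqref{linear} with $E=E_\theta$ and \eqref{critical} holds on $\partial E_\theta\setminus\{0\}$. Then
\[
\kappa\ge\lambda_0:=\frac{4(n-1)}{2n-3},\qquad
\theta\ge\frac{2}{\pi(n-1)(\kappa-1)},\qquad
\cos\theta\ge\frac1{2n-3}.
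\]
In particular $\delta_0\le\theta\le\frac\pi2-\delta_0$, where $\delta_0=\delta_0(n,\kappa)$ is the smaller of the last two lower bounds.
\end{theorem}

The argument in \cite{FJ} uses Gehring's lemma, a monotonicity formula and a decay estimate from \cite{EF}. We show instead that the first nonzero eigenvalue of a weighted Laplacian on the sphere is at most $(2n-3)/4$, and read off all three inequalities from this. The link between such eigenvalues and H\"older exponents is classical; see Piccinini and Spagnolo \cite{PS}.

We turn to minimizers. Given $u_0\in W^{1,2}(\Omega)$, problem $(P)$ asks to minimize \eqref{energy} subject to $v-u_0\in W^{1,2}_0(\Omega)$. Problem $(P_c)$ has the further constraint $|E|=d$, where $d<|\Omega|$. As usual, $\partial E$ denotes the closure of the reduced boundary $\partial^*E$, which is the topological boundary of a suitable representative of $E$. The following is \cite[Theorem 1.2]{FJ}.

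\begin{theorem}\label{main}
Let $(E,u)$ be a minimizer of $(P)$ or of $(P_c)$, and let $\Gamma=\partial^*E\cap\Omega$. Then
\begin{enumerate}
\item[(a)] $\Gamma$ is relatively open in $\partial E$ and is a $C^{1,s}$ hypersurface for every $0<s<1/2$;
\item[(b)] $\Ha^{n-1-\eps}\big((\partial E\setminus\Gamma)\cap\Omega\big)=0$ for some $\eps>0$ depending only on $n$ and $\kappa$.
\end{enumerate}
\end{theorem}

The study of these minimizers began with Ambrosio and Buttazzo \cite{AB} and with Lin \cite{Lin}, who proved that the singular set is $\Ha^{n-1}$-negligible. The dimension bound was found independently in \cite{FJ} and by De Philippis and Figalli \cite{DF}. These proofs rest on a regularity theory built for the coupled problem. In \cite{FJ}, and in its extension \cite{EL}, that theory comprises an energy upper bound, a density lower bound, compactness of minimizing pairs, a height bound, a Lipschitz approximation, a reverse Poincar\'e inequality, a weak Euler--Lagrange equation and an excess improvement. The porosity argument of \cite{DF} starts from Lin's density bounds and $\eps$-regularity theorem. We establish none of these for the coupled problem.

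We use minimality with respect to the set only once, to show that the scaled amount $\Psi$ by which $E$ fails to minimize perimeter in $B_r(x)$ is controlled by
\[
\D(x,r)+r,\qquad\text{where}\quad \D(x,r)=r^{1-n}\int_{B_r(x)}|Du|^2\,dy .
\]
Tamanini's theorem \cite{Tam} gives regularity if $\Psi\le Kr^{2s}$ with $s>0$. The natural bound on $\D$ corresponds to $s=0$, a condition which even a cube satisfies, so the difficulty is to gain a power of $r$. For $\kappa$ close to $1$ the gain comes from \eqref{linear} alone \cite{EF}. For general $\kappa$ we get it by iterating two implications:
\begin{itemize}
\item if the excess of $E$ is small, then $\D$ decays at the next scale;
\item if the excess and $\Psi$ are small, then the excess is still small at the next scale.
\end{itemize}
The excess is not required to decay. For this reason both implications follow by compactness, the limit being a half-space in the first and an exact perimeter minimizer in the second. The balls need not be centred on $\partial E$, which is why no density bound is needed.

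Besides basic facts on sets of finite perimeter and Hausdorff measures, the proof quotes Meyers' higher integrability theorem and two classical results on the perimeter alone, De Giorgi's lemma and Tamanini's theorem. Some input of the latter kind is unavoidable, since for constant $u_0$ problem $(P_c)$ is the relative isoperimetric problem.

The ingredients have precedents. The first implication is in substance \cite[Proposition 2.4]{FJ}; we give a shorter proof. The persistence of small excess is the main observation of Goldman, Novaga and Ruffini \cite{GNR}, who were motivated by charged drops and who prove it by running the excess improvement scheme. Deriving it from the theory of exact minimizers is in the spirit of Ambrosio and Paolini \cite{AP}. Arroyo-Rabasa \cite{AR} also passes through almost minimal sets; he treats much more general energies and obtains an $\Ha^{n-1}$-negligible singular set. The blow-up in the proof of (b) is Federer's argument, also used in \cite{FJ,GNR}.

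\section{Decay of elastic minima}

Here we show that $\D$ decays in every ball where $E$ has small excess. No minimality of $E$ is assumed. We write $B_r=B_r(0)$ and $\omega_n=|B_1|$. The \emph{excess} of $E$ in a ball $B$ of radius $r$ is
\[
\E(E,B)=r^{1-n}\big(P(E,B)-|D\chi_E(B)|\big)
=r^{1-n}\min_{|\nu|=1}\big(|D\chi_E|-\nu\cdot D\chi_E\big)(B).
\]
It is invariant under translations and dilations and has the following elementary properties.
\begin{enumerate}
\item[(E1)] $r^{n-1}\E(E,B)$ is monotone under inclusion of balls, because the measures $|D\chi_E|-\nu\cdot D\chi_E$ are nonnegative.
\item[(E2)] $P(E,B_1)\le\E(E,B_1)+n\omega_n$, because $|D\chi_E(B_r(x))|\le n\omega_nr^{n-1}$ by the divergence theorem.
\item[(E3)] If $E_h\to F$ in $L^1(B_1)$, then $\E(F,B_1)\le\liminf_h\E(E_h,B_1)$. Indeed, we may assume that the optimal directions $\nu_h$ converge. For $\zeta\in C_c^1(B_1)$ with $0\le\zeta\le1$, the integral $\int\zeta\,d|D\chi_{E_h}|$ is lower semicontinuous and $\int\zeta\nu_h\cdot dD\chi_{E_h}$ converges. Now let $\zeta\uparrow1$.
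\item[(E4)] $\E(E,B_r(x))\to0$ as $r\to0$ if $x\notin\partial E$ or $x\in\partial^*E$. In the second case use the bound in (E2) and the fact that $|D\chi_E(B_r(x))|/P(E,B_r(x))\to1$.
\end{enumerate}

A flat interface is handled by the method of images.

\begin{lemma}\label{flat}
Let $H$ be any half-space and let $v\in W^{1,2}(B_1)$ solve \eqref{linear} in $B_1$ with $E=H$. Then
\[
\sup_{B_{1/8}}|Dv|^2\le C_0\int_{B_1}|Dv|^2\,dx,\qquad C_0=C_0(n).
\]
\end{lemma}

\begin{proof}
If $\partial H$ misses $B_{1/4}$, then $v$ is harmonic there and we are done. Otherwise take $y\in\partial H\cap B_{1/4}$ and let $B=B_{3/4}(y)\subset B_1$. Let $v^*$ be the reflection of $v$ across $\partial H$. In $B$ consider the odd function $z=v-v^*$, and the even function $w$ which equals $(\alpha v+\beta v^*)/(\alpha+\beta)$ in $B\setminus H$. For odd, respectively even, $\varphi\in C_c^\infty(B)$ we have
\[
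\int_BDz\cdot D\varphi=2\int_B\sigma_HDv\cdot D\Big(\frac\varphi{\sigma_H}\Big)=0,
\qquad
\int_BDw\cdot D\varphi=\frac2{\alpha+\beta}\int_B\sigma_HDv\cdot D\varphi=0 .
\]
Note that $\varphi/\sigma_H$ is Lipschitz when $\varphi$ is odd. For test functions of the opposite parity the left-hand sides vanish by symmetry. Hence $z$ and $w$ are harmonic in $B$, and their gradients have $L^2(B)$ norm at most $2\|Dv\|_{L^2(B)}$. Finally $v=w+\frac\beta{\alpha+\beta}z$ in $B\setminus H$ and $v=w+\frac\alpha{\alpha+\beta}z$ in $B\cap H$. The interior estimate for harmonic functions on $B_{3/8}(y)\supset B_{1/8}$ gives the claim.
\end{proof}

\begin{proposition}\label{decay}
For every $s\in(0,1/2)$ there are $\tau\in(0,2^{-n-1})$ and $\eps_0>0$, depending on $n,\kappa,s$, such that if $u$ solves \eqref{linear} in $B_r(x)$ and $\E(E,B_r(x))\le\eps_0$, then
\[
\D(x,\tau r)\le\tau^{2s}\D(x,r).
\]
\end{proposition}

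\begin{proof}
Fix $\tau<2^{-n-1}$ with $C_0\omega_n\tau<\tau^{2s}$. By scaling we may take $B_r(x)=B_1$ and $\alpha=1$. If no $\eps_0$ works, there are sets $E_h$ and corresponding solutions $u_h$ of mean zero with
\[
\E(E_h,B_1)\to0,\qquad\int_{B_1}|Du_h|^2=1,\qquad\int_{B_\tau}|Du_h|^2>\tau^{n-1+2s}.
\]
By (E2), along a subsequence $\chi_{E_h}\to\chi_H$ a.e.\ in $B_1$ for some set $H$, and $u_h\to v$ weakly in $W^{1,2}(B_1)$ and strongly in $L^2(B_1)$. Thus $v$ solves \eqref{linear} with $E=H$. By (E3), $D\chi_H=\nu|D\chi_H|$ in $B_1$ for a constant unit vector $\nu$. So $\chi_H$ is a monotone function of $x\cdot\nu$, and $H$ agrees in $B_1$ with a half-space, whose boundary may miss $B_1$.

Take $0\le\zeta\in C_c^\infty(B_1)$ equal to $1$ on $B_\tau$. Testing the equation for $u_h$ with $\zeta(u_h-v)$ gives
\[
\int\sigma_{E_h}\zeta|Du_h-Dv|^2=-\int\sigma_{E_h}(u_h-v)Du_h\cdot D\zeta-\int\sigma_{E_h}\zeta\,Dv\cdot(Du_h-Dv).
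\]
The right-hand side tends to $0$, since $u_h\to v$ and $\sigma_{E_h}Dv\to\sigma_HDv$ strongly in $L^2$. Therefore Lemma \ref{flat} yields $\tau^{n-1+2s}\le\int_{B_\tau}|Dv|^2\le C_0\omega_n\tau^n$, against the choice of $\tau$.
\end{proof}

\section{Taylor cones}

This section is independent of the others. Let $n\ge3$ and $E=E_\theta$. On the unit sphere $S$ we denote points by $\xi$, the polar angle by $\phi$, so that $\xi_n=\cos\phi$, and the tangential gradient by $\nabla$. The restriction $\sigma$ of $\sigma_E$ to $S$ equals $\beta$ for $\phi<\theta$ and $\alpha$ for $\phi>\theta$. By Rellich's theorem, $L^2(S,\sigma)$ has an orthonormal basis of weak solutions of
\[
-\diver_S(\sigma\nabla f_j)=\mu_j\sigma f_j,\qquad0=\mu_0<\mu_1\le\mu_2\le\dots,
\]
with $f_0$ constant.

We use the standard regularity at smooth interfaces which gives a meaning to \eqref{critical}; see \cite[Chapter 3, \S16]{LU}. If $\partial E$ is smooth in an open set $A$, a solution $v$ of \eqref{linear} in $A$ is smooth up to $\partial E$ from each side, and on compact subsets of $A$ its gradient is bounded by a constant times $\|v\|_{L^2(A)}$.

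\begin{proposition}\label{eigen}
Under the assumptions of Theorem \ref{cones}, $\mu_1\le\mu_*:=(2n-3)/4$.
\end{proposition}

\begin{proof}
Let $u$ be a solution in a neighbourhood of $\overline B_R$, and set $a_j(r)=\int_S\sigma u(r\xi)f_j(\xi)$. Testing \eqref{linear} with $\zeta(|x|)f_j(x/|x|)$, $\zeta\in C_c^\infty(0,R)$, we find $(r^{n-1}a_j')'=\mu_jr^{n-3}a_j$. So $a_j$ is a combination of $r^{q_j}$ and $r^{2-n-q_j}$, where $q_j\ge0$ and $q_j(q_j+n-2)=\mu_j$. The second power is excluded because $\int_0^R|a_j'|^2r^{n-1}dr<\infty$. With the constant $c=a_0f_0$, Parseval's identity gives
\[
\int_S\sigma|u(r\xi)-c|^2=\sum_{j\ge1}a_j(R)^2(r/R)^{2q_j}\le Cr^{2q_1}\qquad(r\le R).
\]
The gradient bound for $u(r\,\cdot)-c$ in $B_2\setminus\overline B_{1/2}$ shows that $|Du_\alpha|+|Du_\beta|\le Cr^{q_1-1}$ on $\partial E\cap\partial B_r$ for small $r$. There the mean curvature is $(n-2)r^{-1}\cot\theta$, and \eqref{critical} implies
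\[
\gamma(n-2)\cot\theta\le|\lambda|r+Cr^{2q_1-1}.
\]
Letting $r\to0$ we see that $q_1\le1/2$, that is, $\mu_1\le\mu_*$.
\end{proof}

Recall Barta's inequality. If $w$ is smooth and positive in an open cap $K\subset S$ and $-\Delta_Sw\ge\mu w$, then
\begin{equation}\label{barta}
\int_K|\nabla g|^2\ge\mu\int_Kg^2\qquad\text{for all }g\in W^{1,2}_0(K).
\end{equation}
To see this for $g\in C_c^\infty(K)$, multiply by $g^2/w$ and integrate by parts. The choice $w=|\xi_n|$ shows that \eqref{barta} holds with $\mu=n-1$ on the upper and lower hemispheres.

\begin{proof}[Proof of Theorem \ref{cones}]
\step1 The eigenfunction $f_1$ depends only on $\phi$. Indeed, let $\bar f_1$ be its average over the rotations about the axis. Then $h=f_1-\bar f_1$ solves the same equation, so $\int_S\sigma|\nabla h|^2=\mu_1\int_S\sigma h^2$. Each parallel is an $(n-2)$-sphere of radius at most $1$, on which $\sigma$ is constant and $h$ has mean zero. Poincar\'e's inequality on the parallels gives $\int_S\sigma|\nabla h|^2\ge(n-2)\int_S\sigma h^2$. Since $\mu_1\le\mu_*<n-2$, we get $h=0$.

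As $f_1$ is orthogonal to constants, every function $g=f_1-c$ with $c\in\R$ satisfies
\begin{equation}\label{reverse}
0<\int_S\sigma|\nabla g|^2\le\mu_*\int_S\sigma g^2 .
\end{equation}

\step2 Choose $c$ so that $g=0$ at $\phi=\pi/2$. Then $(n-1)\int_Sg^2\le\int_S|\nabla g|^2$ by \eqref{barta}. Hence \eqref{reverse} gives $\alpha\le\mu_*\beta/(n-1)$, which is $\kappa\ge\lambda_0$.

For functions of $\phi$ the area element is a multiple of $\rho(\phi)\,d\phi$, where $\rho=\sin^{n-2}\phi$ increases on $(0,\pi/2)$. By the Cauchy--Schwarz inequality, $\rho(\phi)g(\phi)^2\le\frac\pi2\int_0^{\pi/2}|g'|^2\rho$ for $\phi<\pi/2$. Thus $\int_{\{\phi<\theta\}}g^2\le\frac{\pi\theta}2\int_S|\nabla g|^2$, and \eqref{reverse} gives
\[
\frac1{\mu_*}\le\frac1{n-1}+(\kappa-1)\frac{\pi\theta}2 .
\]
Since $1/\mu_*>2/(n-1)$, the lower bound on $\theta$ follows.

\step3 Suppose that $b=\cos\theta<1/(2n-3)$. On the cap $K=\{\phi>\theta\}$ the function $y=b-\xi_n$ takes values in $(0,1+b]$ and satisfies $|\nabla y|^2=1-(b-y)^2$ and $\Delta_Sy=(n-1)(b-y)$. Therefore $w=\sqrt y$ satisfies
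\[
-\frac{\Delta_Sw}w=\mu_*+\frac{1-b^2-2(n-2)by}{4y^2}\ge\mu_*+\frac{1-(2n-3)b}{4(1+b)} .
\]
So \eqref{barta} holds on $K$ with a constant greater than $\mu_*$. The same is true on $\{\phi<\theta\}$, which lies in a hemisphere. Choose $c$ so that $g=0$ at $\phi=\theta$. Adding the two inequalities with weights $\alpha$ and $\beta$, we contradict \eqref{reverse}. Finally, $\frac\pi2-\theta\ge\cos\theta$ gives the last assertion of the theorem.
\end{proof}

\begin{remark}
Step 3 shows that the first Dirichlet eigenvalue of $\{\phi>\theta\}$ is at most $\mu_*$. For $n=3$ this says that $\theta$ cannot exceed Taylor's angle of about $49.3^\circ$, whatever the value of $\kappa$. Moreover, \eqref{critical} was used only through $|H_{\partial E}|\le C(1+|Du_\alpha|^2+|Du_\beta|^2)$. The theorem thus also holds if the jump of $\sigma_E|Du|^2$ in \eqref{critical} is replaced by the jump of the normal Maxwell stress.
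\end{remark}

\section{Regularity of minimizers}

For a ball $B$ of radius $r$ define the \emph{deficit}
\[
\Psi(E,B)=r^{1-n}\sup\{P(E,B)-P(G,B):G\Delta E\subset\subset B\}.
\]
Like the excess, it is scale invariant, and $r^{n-1}\Psi(E,B)$ is monotone under inclusion. It vanishes exactly when $E$ minimizes perimeter in $B$. We recall two classical results. The first is De Giorgi's lemma \cite[Theorem 8.1]{G}, in which the centre of the ball need not lie on $\partial F$.

\begin{theorem}\label{degiorgi}
For every $t\in(0,1)$ there is $\eps_1(t)>0$, depending also on $n$, such that if $\Psi(F,B_1)=0$ and $\E(F,B_1)\le\eps_1(t)$, then $\E(F,B_t)\le t\,\E(F,B_1)$.
\end{theorem}

Given $s\in(0,1)$, we say that $E$ is \emph{$s$-almost minimal at $x_0$} if there is $K$ such that $\Psi(E,B_r(x))\le Kr^{2s}$ for all balls contained in some neighbourhood of $x_0$. The set of such points $x_0$ is open. The second result is Tamanini's \cite[Theorem 1]{Tam}; it applies in particular to perimeter minimizers.

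\begin{theorem}\label{tamanini}
Let $E$ be $s$-almost minimal at every point of an open set $A$. Then $\partial^*E\cap A$ is a $C^{1,s}$ hypersurface, relatively open in $\partial E$, and $\Ha^m((\partial E\setminus\partial^*E)\cap A)=0$ for every $m>\max\{n-8,0\}$.
\end{theorem}

Apart from \eqref{linear}, the next lemma is all that we need to know about minimizers.

\begin{lemma}\label{comparison}
Let $(E,u)$ minimize $(P)$ or $(P_c)$. For every $x_0\in\Omega$ there are a ball $U\subset\subset\Omega$ centred at $x_0$ and a constant $L>0$ such that
\begin{equation}\label{deficit}
\Psi(E,B_r(x))\le L\big(\D(x,r)+r\big)\qquad\text{whenever }B_r(x)\subset U .
\end{equation}
\end{lemma}

\begin{proof}
Let $G\Delta E\subset\subset B=B_r(x)\subset U$. We may assume $P(E,\Omega)>0$, since otherwise $\Psi=0$. Then
\begin{equation}\label{volume}
\F(E,u)\le\F(G,u)+Cr^n .
\end{equation}
For $(P)$ this is obvious, with $C=0$. For $(P_c)$ and small $U$ it follows by restoring the volume away from $U$, as shown in the Appendix. From \eqref{volume} we get $\gamma(P(E,B)-P(G,B))\le(\beta-\alpha)\int_B|Du|^2+Cr^n$, which is \eqref{deficit}.
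\end{proof}

The following compactness statement is standard, and we include its proof.

\begin{lemma}\label{compact}
Let the sets $E_h$ have finite perimeter in $B_1$, with $\Psi(E_h,B_1)\to0$. Then a subsequence converges in $L^1(B_1)$ to a set $F$ with $\Psi(F,B_1)=0$, and along it
\begin{equation}\label{usc}
\limsup_{h\to\infty}\E(E_h,B_\rho(y))\le2^{n-1}\E(F,B_{2\rho}(y))\qquad\text{whenever }B_{2\rho}(y)\subset B_1 .
\end{equation}
\end{lemma}

\begin{proof}
Comparing $E_h$ with $E_h\setminus B_t$ and letting $t\uparrow1$, we get $P(E_h,B_1)\le n\omega_n+\Psi(E_h,B_1)$. We may therefore assume that $\sum_h|(E_h\Delta F)\cap B_1|<\infty$ for some $F$. Then $\Ha^{n-1}((E_h\Delta F)\cap\partial B_t)\to0$ for a.e.\ $t<1$.

Let $G\Delta F\subset\subset B_1$. For a.e.\ $t$ such that $G\Delta F\subset\subset B_t$, comparison of $E_h$ with $(G\cap B_t)\cup(E_h\setminus B_t)$ gives
\[
P(E_h,B_t)\le P(G,B_t)+\Ha^{n-1}((E_h\Delta F)\cap\partial B_t)+\Psi(E_h,B_1).
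\]
By lower semicontinuity $P(F,B_t)\le P(G,B_t)$, so $\Psi(F,B_1)=0$. The choice $G=F$ shows that $P(E_h,B_t)\to P(F,B_t)$ for a.e.\ $t$. Hence both $D\chi_{E_h}\to D\chi_F$ and $|D\chi_{E_h}|\to|D\chi_F|$ weakly as measures in $B_1$. It follows that $\E(E_h,B)\to\E(F,B)$ for every ball $B\subset\subset B_1$ with $|D\chi_F|(\partial B)=0$. Apply this to such a ball between $B_\rho(y)$ and $B_{2\rho}(y)$, and use (E1).
\end{proof}

As a first consequence, small excess persists when the deficit is small.

\begin{lemma}\label{persist}
Let $0<\tau<2^{-n}$ and $0<\eta\le\eps_1(2\tau)$. There is $\delta=\delta(n,\tau,\eta)>0$ such that
\[
\E(E,B_r(x))\le\eta\quad\text{and}\quad\Psi(E,B_r(x))\le\delta\qquad\Longrightarrow\qquad\E(E,B_{\tau r}(x))\le\eta .
\]
\end{lemma}

\begin{proof}
Otherwise, after rescaling, there are sets $E_h$ with $\Psi(E_h,B_1)\to0$ and $\E(E_h,B_1)\le\eta<\E(E_h,B_\tau)$. Let $F$ be the limit given by Lemma \ref{compact}. By (E3), $\E(F,B_1)\le\eta$. Then \eqref{usc} and Theorem \ref{degiorgi} give the contradiction
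\[
\eta\le2^{n-1}\E(F,B_{2\tau})\le2^n\tau\eta<\eta .\qedhere
\]
\end{proof}

We now combine this lemma with the decay of the Dirichlet integral.

\begin{proposition}\label{key}
Let $(E,u)$ satisfy \eqref{linear} and \eqref{deficit} in $U$, and let $s\in(0,1/2)$. There is $\eps_2=\eps_2(n,\kappa,s,L)>0$ such that if $B_R(x_0)\subset U$ and
\[
\E(E,B_R(x_0))+\D(x_0,R)+R\le\eps_2,
\]
then $E$ is $s$-almost minimal at every point of $B_{R/2}(x_0)$.
\end{proposition}

\begin{proof}
Take $\tau$ and $\eps_0$ from Proposition \ref{decay}, put $\eta=\min\{\eps_0,\eps_1(2\tau)\}$, and take $\delta$ from Lemma \ref{persist}. Set $\eps_2=2^{1-n}\min\{\eta,\delta/L\}$. Fix $x\in B_{R/2}(x_0)$ and let $r_k=\tau^kR/2$. We claim that for all $k\ge0$
\begin{equation}\label{induction}
\E(E,B_{r_k}(x))\le\eta,\qquad L\big(\D(x,r_k)+r_k\big)\le\tau^{2sk}\delta .
\end{equation}
For $k=0$ this holds because $B_{r_0}(x)\subset B_R(x_0)$. Assume it for some $k$. By \eqref{deficit} we have $\Psi(E,B_{r_k}(x))\le\delta$, so Lemma \ref{persist} gives the first inequality for $k+1$. Proposition \ref{decay} and $\tau\le\tau^{2s}$ give the second.

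If $r_{k+1}<r\le r_k$, then \eqref{deficit} and \eqref{induction} yield
\[
\Psi(E,B_r(x))\le\tau^{1-n}\Psi(E,B_{r_k}(x))\le\tau^{1-n+2sk}\delta\le\tau^{1-n-2s}\delta\,(2r/R)^{2s}.
\]
This bound holds for all $x\in B_{R/2}(x_0)$ and $r\le R/2$, as required.
\end{proof}

For the dimension estimate we need three further standard facts. Here $\Ha^m_\infty$ is the Hausdorff content and $0<m<n$.
\begin{enumerate}
\item[(F1)] There is $p=p(n,\kappa)\in(1,2)$ such that every solution of \eqref{linear} has $Du\in L^{2p}_{loc}$ (Meyers \cite{Me}).
\item[(F2)] If $g\in L^1_{loc}$, then $r^{-m}\int_{B_r(x)}|g|\to0$ as $r\to0$ for $\Ha^m$-a.e.\ $x$ \cite[\S2.4.3]{EG}.
\item[(F3)] For any $A\subset\R^n$, $\limsup_{r\to0}r^{-m}\Ha^m_\infty(A\cap B_r(x))>0$ for $\Ha^m$-a.e.\ $x\in A$ \cite[2.10.19]{Fe}.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{main}]
Countably many of the balls in Lemma \ref{comparison} cover $\Omega$. It therefore suffices to argue in one such ball $U$, provided that $\eps$ depends only on $n$ and $\kappa$.

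\step1 We prove (a). Let $x\in\partial^*E\cap U$ and $s\in(0,1/2)$. By (E4), Proposition \ref{decay} applies in $B_r(x)$ for all $r$ up to some $r_0>0$. Hence $\D(x,\tau^kr_0)\to0$, and the hypothesis of Proposition \ref{key} holds at $x$ with $R=\tau^kr_0$ and $k$ large. By Theorem \ref{tamanini}, in a neighbourhood of $x$ the set $\partial E$ coincides with $\partial^*E$ and is a $C^{1,s}$ hypersurface.

\step2 We prove (b) with $\eps=p-1$. Put $m=n-p$, so that $m>\max\{n-8,0\}$. Let $\Sigma$ be the set of points of $U$ at which $E$ is not $\frac14$-almost minimal. Theorem \ref{tamanini} applies in the open set $U\setminus\Sigma$, so it remains to show that $\Ha^m(\Sigma)=0$.

Suppose not. By H\"older's inequality,
\[
\D(x,r)^p\le C(n,p)\,r^{-m}\int_{B_r(x)}|Du|^{2p}\,dy .
\]
Thus (F1)--(F3) provide a point of $\Sigma$, which we take as the origin, radii $r_h\to0$ and $c>0$ such that
\begin{equation}\label{content}
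\D(0,r_h)\to0,\qquad\Ha^m_\infty(\Sigma_h\cap B_{1/2})\ge c,\qquad\text{where }\Sigma_h=\Sigma/r_h .
\end{equation}
By \eqref{deficit} the sets $E_h=E/r_h$ satisfy $\Psi(E_h,B_1)\to0$. Pass to the subsequence of Lemma \ref{compact} and let $F$ be its limit. Since $F$ minimizes perimeter, $(\partial F\setminus\partial^*F)\cap B_1$ is $\Ha^m$-negligible. It is therefore contained in an open set $V$ with $\Ha^m_\infty(V)<c$.

Let $y\in\overline B_{1/2}\setminus V$, and let $\eps_2$ be the constant of Proposition \ref{key} for $s=1/4$. By (E4) there is $\rho<1/4$ with $2^{n-1}\E(F,B_{2\rho}(y))<\eps_2$. Moreover $\D(r_hy,r_h\rho)\le\rho^{1-n}\D(0,r_h)\to0$. In view of \eqref{usc}, for large $h$ Proposition \ref{key} applies to $(E,u)$ in $B_{r_h\rho}(r_hy)$, and so $\Sigma_h\cap B_{\rho/2}(y)=\emptyset$.

Finitely many of these balls $B_{\rho/2}(y)$ cover the compact set $\overline B_{1/2}\setminus V$. Hence $\Sigma_h\cap B_{1/2}\subset V$ for large $h$, which contradicts \eqref{content}.
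\end{proof}

\section{Appendix}

It remains to deal with the volume constraint. A global penalization result is proved in \cite{EF}. The local estimate \eqref{volume} needs only the usual volume-fixing variation, which goes back to Almgren.

\begin{proof}[Proof of \eqref{volume} for $(P_c)$]
The measure $D\chi_E$ is nonzero in $\Omega$ and has no atoms. So there is $X\in C_c^\infty(\Omega\setminus\{x_0\};\R^n)$ with $\int_E\diver X=1$. Set
\[
\Phi_t(x)=x+tX(x),\qquad g(t)=\int_E(\det D\Phi_t-1)\,dx,
\]
so that $g(0)=0$ and $g'(0)=1$. Choose $t_0>0$ such that for $|t|\le t_0$ the map $\Phi_t$ is a diffeomorphism of $\Omega$ and $g'(t)\ge1/2$. Let $U\subset\subset\Omega$ be a ball centred at $x_0$, with $|U|\le t_0/2$, whose closure misses the support of $X$.

If $G\Delta E\subset\subset B_r(x)\subset U$, there is $t$ with $|t|\le2\omega_nr^n$ and $g(t)=|E|-|G|$. Since $G=E$ near the support of $X$, we have $|\Phi_t(G)|=|G|+g(t)=|E|$. Thus the pair $(\Phi_t(G),u\circ\Phi_t^{-1})$ is admissible for $(P_c)$. Now $D\Phi_t$ equals the identity off the support of $X$ and differs from it by $O(|t|)$ on that support. The area formula and a change of variables therefore give
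\[
\F(E,u)\le\F\big(\Phi_t(G),u\circ\Phi_t^{-1}\big)\le\F(G,u)+C(X)\,|t|\,\F(E,u),
\]
and \eqref{volume} follows.
\end{proof}

\end{document}
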